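# Multiqudit quantum hashing with optimal length and optimal decoding probability

Claude

*Autonomous unpublished manuscript*

## Abstract

A multiqudit quantum hash encodes an element of $\mathbb Z_q$ in the phases of unentangled $d$-level states. We show that, for a fixed dimension and a fixed collision probability, $(2+o(1))\ln q/((d-1)\ln\ln q)$ qudits are necessary and sufficient. Suitable parameters are computed by a deterministic polynomial-time algorithm. Earlier constructions with unentangled carriers of fixed dimension used a number of carriers proportional to the input length. We also determine the smallest decoding probability that such a hash can have, whatever its number of qudits, both for one intercepted copy and for many. The same construction attains these bounds to leading order.

## 1. Introduction

A hash function should separate different inputs and should be hard to invert. Quantum hashing [1, 2], which grew out of quantum fingerprinting [3], obtains both properties without computational assumptions. Different inputs are mapped to nearly orthogonal states, and these states lie in a space too small to reveal the input. The shortest quantum hashes of an element of $\mathbb Z_q$ have $O(\log\log q)$ qubits, but they need entanglement or a carrier whose dimension grows with $q$.

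For this reason, optical experiments have used sequences of independent qubits [4] and qudits. Akat'ev, Vasiliev, Shafeev, Ablayev and Kalachev [5] proved that $m$ qudits built from $\varepsilon_0$-biased sets form a $(d^m/q,\varepsilon_0^m)$-resistant hash function. They found better parameters for $q=256$ by exhaustive search, and observed that a larger dimension reduces the number of carriers needed to balance collisions against decoding. Later work showed that $O(\log q)$ unentangled qubits suffice for collision resistance [6, 7]; a related shallow circuit with about $\log_2q$ qubits is studied in [8]. Most recently, Vasiliev and Zinnatullin [9] hashed $\nu$ bits into $\nu/2+O(\log^2\nu)$ BB84 qubits. To our knowledge, this is the shortest previously proved hash made of unentangled pure qubit states.

In the present paper, we solve the parameter problem of [5] asymptotically. Theorem 1 replaces exhaustive search by a polynomial-time algorithm and gives the optimal number of qudits, including the leading constant. For qubits, it hashes $\nu$ bits into $(2+o(1))\nu/\log_2\nu$ carriers. Theorem 2 gives the optimal trade-off between collision probability and decoding probability. Its lower bounds allow any number of qudits, so they do not follow from counting dimensions.

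## 2. Theory

### 2.1. Preliminaries

We write $e(y)=e^{2\pi iy}$, and $\|y\|$ for the distance from $y$ to the nearest integer. Entropy $H$ and mutual information $I$ are measured in nats.

**Definition 1** [2]. A function $\psi:\mathbb Z_q\to\mathcal H^K$ is a quantum $(\delta,\varepsilon)$-resistant hash function if $K/q\le\delta$ and it is $\varepsilon$-collision-resistant, that is, $|\langle\psi(x_1)|\psi(x_2)\rangle|\le\varepsilon$ whenever $x_1\ne x_2$.

The multiqudit function of [5] is

$$|\psi(x)\rangle=\bigotimes_{j=1}^m\frac1{\sqrt d}\sum_{k=1}^d e(s_{j,k}x/q)\,|\ell_k\rangle. \tag{2.1}$$

The parameters $s_{j,k}\in\mathbb Z_q$ are arbitrary and may repeat. For $x=x_2-x_1$,

$$|\langle\psi(x_1)|\psi(x_2)\rangle|=\prod_{j=1}^m|\beta_j(x)|,\qquad \beta_j(x)=\frac1d\sum_{k=1}^d e(s_{j,k}x/q).$$

The parameters of the $j$-th qudit are $\varepsilon_0$-biased if $|\beta_j(x)|\le\varepsilon_0$ for all $x\neq0$.

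Let the input be uniformly random. The *decoding probability* $P_t$ is the largest probability of recovering it from $t$ copies of its hash. Put $X=\sum_j s_{j,\sigma_j}$, where the labels $\sigma_j\in\{1,\dots,d\}$ are independent and uniform. Let $X_t$ be the sum of $t$ independent copies of $X$, let $\mu_t$ be its law, and put $\chi_t=H(X_t)$.

The next statement is a case of the known optimality of the square-root measurement for symmetric states [10].

**Property 1.** *The Holevo information of $t$ copies of the hash is $\chi_t$. Moreover,*

$$qP_t=\Big(\sum_a\sqrt{\mu_t(a)}\Big)^2,\qquad \chi_t\le\ln(qP_t)\le tm\ln d.$$

*Proof.* Grouping basis vectors by their phases gives $|\psi(x)\rangle^{\otimes t}=\sum_a\sqrt{\mu_t(a)}\,e(ax/q)|\phi_a\rangle$ with orthonormal $|\phi_a\rangle$. Hence the average state has spectrum $\mu_t$.

Put $Z=\sum_a\sqrt{\mu_t(a)}$. By the Cauchy–Schwarz inequality, each of the $q$ states is dominated by the operator $Z\sum_a\sqrt{\mu_t(a)}|\phi_a\rangle\langle\phi_a|$, whose trace is $Z^2$. Thus $P_t\le Z^2/q$. The measurement given by the vectors $q^{-1/2}\sum_a e(ay/q)|\phi_a\rangle$, $y\in\mathbb Z_q$, attains this value. Finally, $\chi_t\le\ln Z^2$ by Jensen's inequality, and $Z^2\le|\operatorname{supp}\mu_t|\le d^{tm}$. ∎

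Throughout, $d\ge2$, $0<\varepsilon\le1/2$, and

$$n=\ln q,\quad L=\ln\frac1\varepsilon,\quad \lambda=\frac n{dL},\quad m_*=\frac{2n}{(d-1)\ln\lambda},\quad \eta=\frac{\ln\ln\lambda}{\ln\lambda}.$$

Note that $\lambda\le n$. The results apply when $\lambda$ is large. For fixed $d$, this covers every $\varepsilon=q^{-o(1)}$.

### 2.2. Multiqudit quantum hashing with the optimal number of qudits

We begin with a consequence of Dirichlet's pigeonhole argument.

**Property 2.** *If $K\ge7$ is an integer and $q>K^{(d-1)m}$, then $\prod_j|\beta_j(x)|\ge\exp(-4\pi^2m/K^2)$ for some $x\ne0$.*

*Proof.* Map $x$ to the point $((s_{j,k}-s_{j,1})x/q)_{j\le m,\,k\ge2}$ of a torus of dimension $(d-1)m$. Cut the torus into cubes of side $1/K$. Two inputs fall into one cube. Their difference $x$ satisfies

$$|\beta_j(x)|\ge\cos(2\pi/K)\ge1-2\pi^2/K^2\ge e^{-4\pi^2/K^2}$$

for every $j$. ∎

With $m=1$, this shows that an $\varepsilon_0$-biased set of fixed size $d$ has $\ln(1/\varepsilon_0)=O(q^{-2/(d-1)})$. The bound $\varepsilon_0^m$ of [5] therefore falls below $1/2$ only when $m=\Omega(q^{2/(d-1)})$. A short hash requires the qudits to be chosen jointly.

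Our construction concatenates, in the sense of Forney [11], a Chinese remainder code with short inner codes. Small primes were used in a similar way to construct thin sets with small Fourier coefficients [12, 13]. The inner codes come from the method of conditional expectations, as in [14].

**Property 3.** *Let $b\ge2$ and $r\ge1$ be integers, let $B=16b$, and let $p$ be a prime with $B\le p\le b^r$. In time polynomial in $p$ and $r$, one can find $a_1,\dots,a_r\in\{0,\dots,p-1\}$ such that*

$$\sum_{i=1}^r\|a_iy/p\|\ge r/B\qquad\text{for all } y\not\equiv0\pmod p.$$

*Proof.* Put $\omega(a)=2^{-\lfloor B\|a/p\|\rfloor}$. Each value of the exponent is taken by at most $2(p/B+1)\le4p/B$ residues. So the mean of $\omega$ over $\mathbb Z_p$ is at most $8/B=1/(2b)$.

Choose $a_1,a_2,\dots$ in turn, each minimizing

$$\Phi_i=\sum_{y\ne0}\omega(a_1y)\cdots\omega(a_iy).$$

For $y\neq0$ and uniform $a$, the product $ay$ is uniform. Hence $\Phi_i\le\Phi_{i-1}/(2b)$, and $\Phi_r\le p(2b)^{-r}\le2^{-r}$. Every term of $\Phi_r$ is then at most $2^{-r}$, which gives the claim. ∎

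**Theorem 1.** *There is an absolute constant $\lambda_0$ such that the following holds for all $q,d,\varepsilon$ with $\lambda\ge\lambda_0$.*

1. *A deterministic algorithm, running in time polynomial in $\log q$, finds parameters for which (2.1) is a $(d^m/q,\varepsilon)$-resistant hash function with $m\le(1+O(\eta))m_*$. The implied constant is absolute.*
2. *Every $\varepsilon$-collision-resistant function (2.1) has $m\ge m_*$.*

*Proof.* (1) Set

$$z=\Big\lceil\frac d{\ln\lambda}\Big\rceil,\qquad D=\frac{dL\ln\lambda}8,\qquad b=\Big\lfloor\frac{\sqrt\lambda}{\ln^2\lambda}\Big\rfloor,\qquad B=16b.$$

Then $B^2D\le32n/\ln^3\lambda$. Let $r$ be the least integer with $b^r\ge n^2$, and put $Q=b^r\le n^3$ and

$$N=\Big\lfloor\frac n{\ln(Q/2)}\Big\rfloor+\Big\lceil\frac{2B^2D}r\Big\rceil\le n.$$

By Chebyshev's estimates, $(Q/2,Q]$ contains at least $n$ primes. All of them exceed $B$. Take $N$ of these primes, and for each such $p$ compute $a_{p,1},\dots,a_{p,r}$ by Property 3.

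Form a list $u_1,\dots,u_M$ consisting of the $Nr$ integers nearest to $qa_{p,i}/p$, followed by $\lceil4B^2D\rceil$ ones. We claim that

$$\sum_{i=1}^M\|u_ix/q\|^2\ge D\qquad\text{for all integers } 0<|x|\le q/2. \tag{2.2}$$

If $|x|>q/(2B)$, the ones alone give (2.2).

Suppose that $|x|\le q/(2B)$. At most $n/\ln(Q/2)$ of our primes divide $x$, so at least $2B^2D/r$ do not. Let $p$ be one of the latter. Rounding $qa_{p,i}/p$ changes $a_{p,i}x/p$ by at most $|x|/(2q)\le1/(4B)$. By Property 3, the $r$ distances $\|u_ix/q\|$ belonging to $p$ sum to at least $3r/(4B)$. Their squares therefore sum to at least $9r/(16B^2)\ge r/(2B^2)$. Summing over these primes proves (2.2).

Now take $m=\lceil M/(d-z)\rceil$ qudits. In each qudit, give the first $z$ levels the parameter $0$. Distribute the list over the other levels, padding with zeros. Since $|\sin\pi y|\ge2\|y\|$,

$$|\beta_j(x)|^2=1-\frac4{d^2}\sum_{k<l}\sin^2\frac{\pi(s_{j,k}-s_{j,l})x}q\le1-\frac{16z}{d^2}\sum_{k>z}\|s_{j,k}x/q\|^2.$$

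By (2.2), $\prod_j|\beta_j(x)|\le\exp(-8zD/d^2)\le\varepsilon$ for every $x\ne0$.

It remains to count the qudits. We have $\ln(Q/2)\ge r\ln(b/2)$, $r=O(\ln n)$, and $\ln(b/2)=\frac12\ln\lambda-O(\ln\ln\lambda)$. Hence

$$M\le\frac n{\ln(b/2)}+6B^2D+r+1=(1+O(\eta))\frac{2n}{\ln\lambda}.$$

Also $d-z\ge(d-1)(1-2/\ln\lambda)$ and $m_*\ge\lambda/\ln\lambda$, so $m\le(1+O(\eta))m_*$.

The algorithm treats at most $n$ primes, each at most $n^3$, and so runs in polynomial time. Approximate values of the logarithms suffice, with $b$ rounded down and $z,D,N$ rounded up.

(2) Put $K=\lceil7\sqrt{1+m/L}\,\rceil$. Then $4\pi^2m/K^2<L$, so Property 2 forces $q\le K^{(d-1)m}$. If $m\le m_*$, then

$$K^2\le64(1+4\lambda/\ln\lambda)\le\lambda.$$

This gives $n\le\frac12(d-1)m\ln\lambda$, that is, $m\ge m_*$. ∎

**Remark 1.** Table 1 compares the results for qubits. Its last row remains valid at the collision probability $\varepsilon^2=1/(2\log_2q)$ considered in [9]. Our states use finer phases than the four BB84 states of that work. By the equivalence proved in [7], Theorem 1 also reduces the number of controlled rotations in the shallow circuit of [8] to $O(\log q/\log\log q)$.

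**Table 1.** Guarantees for unentangled qubits at a fixed collision probability, as $q\to\infty$.

| Result | Number of qubits | Bound on $P_1$ |
|---|---|---|
| Bound $\varepsilon_0^m$ of [5] | $\Omega(q^2)$ | trivial |
| [6, 7] | $O(\log q)$ | $2^m/q$ |
| [9] | $(\frac12+o(1))\log_2q$ | $q^{-1/2+o(1)}$ |
| Theorem 1 | $(2+o(1))\ln q/\ln\ln q$ | $q^{-1+(2\ln2+o(1))/\ln\ln q}$ |

### 2.3. Entropy of a multiqudit hash

A longer hash need not reveal more, because its states may occupy only a small part of the available space. Part 2 of Theorem 1 therefore does not bound the decoding probability from below. We obtain such a bound by showing that $\chi_t$ grows slowly with $t$.

From here on, $d$ is fixed, and $C$ and all implied constants depend only on $d$. The statements of this subsection hold for arbitrary $m$ and $s_{j,k}$.

For probability distributions $P,P'$, put $\rho(P,P')=\|\sqrt P-\sqrt{P'}\|_2$. This is the Hellinger metric, and its square is jointly convex. We use two standard comparisons with relative entropy:

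$$\rho(P,P')^2\le \mathrm{KL}(P\|P'),\qquad \mathrm{KL}(P\|P')\le\Big(3+\ln\frac1p\Big)\rho(P,P')^2\ \text{ if } pP\le P'. \tag{2.3}$$

The second follows by putting $y=\sqrt{P/P'}$ in

$$2y^2\ln y-y^2+1\le(3+2\max(0,\ln y))(y-1)^2.$$

For $y\le1$, this inequality follows from $\ln y\le y-1$. For $y\ge1$, write $y^2=(y-1)^2+(2y-1)$ and bound $\ln y$ by $y-1$ in the second term.

For a random element $Y$ of $\mathbb Z_q$, let $h_Y(a)$ be the Hellinger distance between the laws of $Y$ and $Y+a$. The function $h_Y$ is even and subadditive.

For $w\in\mathbb Z^d$, write $w\cdot s_j=\sum_kw_ks_{j,k}$. For a random vector $W\in\mathbb Z^d$ with finitely many values, put $p_w=\Pr(W=w)$ and

$$S(W)=\sum_{j=1}^mW_j\cdot s_j,$$

where the $W_j$ are independent copies of $W$. In particular, $X_t$ has the law of $S(W)$ when $W$ is the multinomial vector counting the outcomes of $t$ uniform labels.

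The first step of the next proof is the Kaimanovich–Vershik inequality [15].

**Property 4.** *Let $W'$ be an independent copy of $W$. For every $Y$,*

$$H(S(W))\le H(Y)+\sum_{j=1}^m\mathbb E\Big[\Big(3+\ln\frac1{p_W}\Big)\,h_Y\big((W-W')\cdot s_j\big)^2\Big].$$

*Proof.* Take $Y$ independent of the $W_j$, and put $Z_j=W_j\cdot s_j$. Adding $Z_j$ to $Y+Z_1+\dots+Z_{j-1}$ increases the entropy by $I(W_j;Y+Z_1+\dots+Z_j)$. By data processing, this is at most $I(W_j;Y+Z_j)$. Hence

$$H(S(W))\le H\Big(Y+\sum_jZ_j\Big)\le H(Y)+\sum_jI(W_j;Y+Z_j).$$

Let $R_w$ be the law of $Y+w\cdot s_j$, and let $\bar R=\sum_wp_wR_w$. Then $I(W_j;Y+Z_j)=\sum_wp_w\mathrm{KL}(R_w\|\bar R)$ and $p_wR_w\le\bar R$. Apply (2.3), followed by the convexity bound $\rho(R_w,\bar R)^2\le\sum_{w'}p_{w'}\rho(R_w,R_{w'})^2$. ∎

We compare $\chi_t$ with a quantity that has a binary digit structure. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\mathbb Z^d$. For $i\ge0$, put

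$$U^{(i)}=\sum_{k\ne l}U_{kl}(\mathbf e_k-\mathbf e_l),\qquad Y_i=S(U^{(i)}),\qquad g(i)=H(Y_i),$$

where the $U_{kl}$ are independent and uniform on $\{0,\dots,2^i-1\}$.

**Property 5.** *For $i\ge1$:*

1. *$g(i)/i$ is non-increasing;*
2. *$g(i)\le(1+Ci4^i/t)\,\chi_t$ for every $t\ge1$;*
3. *$\chi_T\le(1+C2^{-i}\sqrt T\ln T)\,g(i)$ whenever $2\le T\le4^i$.*

*Proof.* (1) Expanding each $U_{kl}$ in binary, we may write $Y_i=\sum_{a<i}2^aF_a$, where the $F_a$ are independent copies of $Y_1$. Then $g(i+1)-g(i)=I(F_i;Y_{i+1})$. Two applications of data processing give

$$I(F_{i+1};Y_{i+2})\le I(F_{i+1};Y_{i+2}-F_0)\le I\Big(F_{i+1};\sum_{a=1}^{i+1}2^{a-1}F_a\Big)=I(F_i;Y_{i+1}).$$

So $g$ is concave, and $g(0)=0$.

For the other two parts, suppose that $Y$ is a sum of terms determined by independent uniform labels. By independence, the informations $I(\tau;Y)$ of the individual labels $\tau$ sum to at most $H(Y)$. Suppose that $\tau$ has $K$ values. Let $R_a$ be the law of $Y$ given $\tau=a$, and let $\bar R$ be the law of $Y$. Then (2.3) gives

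$$\sum_a\rho(R_a,\bar R)^2\le K\,I(\tau;Y). \tag{2.4}$$

The laws $R_a$ are translates of one another.

(2) Take $Y=X_t$. Each of the $t$ labels belonging to qudit $j$ has the same information $I_j$ with $Y$, so $\sum_jI_j\le\chi_t/t$.

By (2.4) and the triangle inequality, $\rho(R_k,R_l)^2\le2dI_j$. Here $R_k$ is $R_l$ shifted by $s_{j,k}-s_{j,l}$, and $\bar R$ is a mixture of translates of $R_l$. Joint convexity therefore gives

$$h_Y(s_{j,k}-s_{j,l})^2\le2dI_j.$$

For $W=U^{(i)}$, the difference $W-W'$ is a sum of at most $d^22^i$ vectors $\mathbf e_k-\mathbf e_l$, and $p_W\ge2^{-id^2}$. The claim follows from subadditivity of $h_Y$ and Property 4.

(3) Take $Y=Y_i$ and $K=2^i$. Consider the label $U_{kl}$ of qudit $j$. Let $I_{jkl}$ be its information with $Y$, and put $u=s_{j,k}-s_{j,l}$. For every integer $a$, let $R_a$ be $R_0$ shifted by $au$.

Pairing $a$ with $a+K/2$ in (2.4) gives $\rho(R_0,R_{K/2})^2\le4I_{jkl}$. Hence $\rho(R_0,R_K)^2\le16I_{jkl}$.

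For $0\le r\le K$, shifting $\bar R=K^{-1}\sum_{a=0}^{K-1}R_a$ by $ru$ replaces $R_0,\dots,R_{r-1}$ by $R_K,\dots,R_{K+r-1}$ and keeps the other terms. By joint convexity, $h_Y(ru)^2\le16(r/K)I_{jkl}$. Subadditivity then gives, for every integer $r$,

$$h_Y(ru)^2\le64\Big(\frac{|r|}K+\frac{r^2}{K^2}\Big)I_{jkl}.$$

Let $W$ be the multinomial vector of $T$ labels, and put $\Delta=\|W-W'\|_\infty$. Since $W-W'=\sum_{k\ge2}(W_k-W_k')(\mathbf e_k-\mathbf e_1)$,

$$\sum_jh_Y\big((W-W')\cdot s_j\big)^2\le64d\Big(\frac\Delta K+\frac{\Delta^2}{K^2}\Big)g(i).$$

Binomial moments give $\mathbb E\Delta^4=O(T^2)$. The vector $W$ has at most $(T+1)^d$ values, so $\Pr(\ln(1/p_W)>d\ln(T+1)+y)\le e^{-y}$. Thus $\mathbb E\ln^2(1/p_W)=O(\ln^2T)$. Property 4, the Cauchy–Schwarz inequality and $K\ge\sqrt T$ complete the proof. ∎

To obtain the sharp constant for one copy, we write $Y_i$ as a short sum of integer multiples of dependent copies of $X$. Bounding a sum through digit expansions is familiar from sums of dilates [16]. The rate in the next statement is the critical ratio for random multiway partitioning found by Bauke, Mertens and Engel [17]. We give a direct proof, which uses a covering step in the manner of Erdős and Rényi [18].

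**Property 6.** *For every integer $B\ge4$ there are integers $c_0,c_1,\dots,c_J$, with*

$$J\le(d-1)\log_dB+C\ln\ln B,$$

*such that every $v\in\mathbb Z^d$ with $\sum_kv_k=0$ and $\|v\|_\infty\le B$ can be written as*

$$v=c_0(1,\dots,1)+\sum_{\alpha=1}^Jc_\alpha\mathbf e_{\tau(\alpha)} \tag{2.5}$$

*for some assignment $\tau:\{1,\dots,J\}\to\{1,\dots,d\}$. Consequently,*

$$g(i)\le\big(i(d-1)\log_d2+C\ln(i+1)\big)\chi_1. \tag{2.6}$$

*Proof.* We call the $c_\alpha$ with $\alpha\ge1$ *weights*, and choose them in three steps. In the first two steps, the sums $\sum_\alpha c_\alpha\mathbf e_{\tau(\alpha)}$ are read in $G=\mathbb Z_B^{d-1}$ by reducing modulo $B$ and dropping the last coordinate.

*Step 1: covering a large part of $G$.* Let $\kappa$ be the largest integer with $d^{d\kappa}\le B^{d-1}$. Choose $d\kappa$ weights independently and uniformly from $\{0,\dots,B-1\}$. Call an assignment *balanced* if it takes each value $\kappa$ times. The number of balanced assignments is

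$$N\ge\frac{d^{d\kappa}}{(d\kappa+1)^d}\ge\frac{B^{d-1}}{d^d(d\kappa+1)^d}.$$

For balanced $\tau,\tau'$, form the graph on $\{1,\dots,d\}$ with edges $\{\tau(\alpha),\tau'(\alpha)\}$. Let its components have sizes $d_1,\dots,d_\gamma$.

The two sums agree in $G$ with probability at most $B^{-(d-\gamma)}$. Indeed, agreement in $G$ implies agreement modulo $B$ in all $d$ coordinates. Once the weights outside a spanning forest are fixed, removing leaves one at a time determines the $d-\gamma$ weights of the forest.

For a given $\tau$ and a given partition into components, the number of possible $\tau'$ is at most

$$\prod_{a=1}^\gamma d_a^{\,d_a\kappa}\le\prod_{a=1}^\gamma B^{d_a-1}=B^{d-\gamma}.$$

The inequality holds because $y\ln y/(y-1)$ increases for $y>1$.

There are at most $d^d$ partitions. So the expected number of ordered pairs with equal sums, including pairs with $\tau=\tau'$, is at most $d^dN$. Fix weights that achieve this bound. By the Cauchy–Schwarz inequality, they give at least $N/d^d$ different sums. These form a fraction $\theta\ge(C\ln B)^{-d}$ of $G$.

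*Step 2: covering all of $G$.* Let $A$ be the set of sums obtained so far. Append $d-1$ weights forming a uniformly random vector $y\in G$. We may assign all of them to the last coordinate, or each to its own coordinate. Thus the new set of sums contains $A\cup(A+y)$.

The expected uncovered fraction of this union is the square of the previous one. With suitable choices of $y$, the uncovered fraction after $r$ rounds is at most $\exp(-\theta2^r)$. For some $r=O(\ln\ln B)$, this is below $1/|G|$, and $G$ is covered.

Append one more weight, assigned to the last coordinate, to make the total weight divisible by $B$. We now have $J_0\le(d-1)\log_dB+O(\ln\ln B)$ weights in $[0,B)$.

*Step 3: removing the modulus.* For each $v$ in the statement, there is an assignment with $v-\sum_\alpha c_\alpha\mathbf e_{\tau(\alpha)}=Bv'$ and $v'\in\mathbb Z^d$. The vector $v'+(J_0+1)(1,\dots,1)$ is non-negative. Its coordinate sum $\Sigma$ lies in $[1,d(J_0+1)]$ and does not depend on $v$.

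Subtract $\lceil\Sigma/d\rceil$ from a largest coordinate, and repeat with the new sum. The vector reaches zero within $1+d\ln\Sigma=O(\ln\ln B)$ steps. The amounts subtracted depend only on $\Sigma$. Append these amounts, multiplied by $B$, as weights, and put $c_0=-B(J_0+1)$. This proves (2.5).

To deduce (2.6), take $B=d2^i$ and fix a representation (2.5) for each value of $U^{(i)}$. Permute the coordinates by an independent uniformly random permutation. This preserves the law of $U^{(i)}$ and makes each $\tau(\alpha)$ uniform.

Do this independently for each qudit. Up to an additive constant, $Y_i$ then has the law of $\sum_{\alpha=1}^Jc_\alpha X^{(\alpha)}$, where each $X^{(\alpha)}$ has the law of $X$. Subadditivity of entropy does not require independence, so $g(i)\le J\chi_1$. ∎

### 2.4. Optimal decoding probability

**Theorem 2.** *Fix $d\ge2$ and let $\lambda$ be sufficiently large. Every $\varepsilon$-collision-resistant function (2.1), with any number of qudits, satisfies*

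$$\ln(qP_1)\ge\chi_1\ge(1-O(\eta))\,\frac{2\ln d}{d-1}\,\frac{\ln q}{\ln\lambda}, \tag{2.7}$$

$$\ln(qP_t)\ge\chi_t\ge\Big(\frac{\ln t}{\ln\lambda}-O(\eta)\Big)\ln q\qquad(1\le t\le\lambda). \tag{2.8}$$

*The function of Theorem 1 attains all these bounds simultaneously: its values of $\ln(qP_1)$ and $\ln(qP_t)$ are at most the right-hand sides with $-O(\eta)$ replaced by $+O(\eta)$.*

*Proof.* The first inequalities in (2.7) and (2.8) are part of Property 1.

Let $T=\lceil d\lambda\rceil\ge n/L$. By Parseval's identity and collision resistance,

$$\sum_a\mu_T(a)^2=\frac1q\sum_x\prod_j|\beta_j(x)|^{2T}\le\frac1q+\varepsilon^{2T}\le\frac2q.$$

Hence $\chi_T\ge n-\ln2$. Let $i$ be the least integer with $2^i\ge\sqrt T\ln^2T$. Part 3 of Property 5, together with $n\ge\lambda$, gives

$$g(i)\ge(1-O(\eta))n,\qquad i\ln2=\tfrac12(1+O(\eta))\ln\lambda. \tag{2.9}$$

Combining (2.6) and (2.9) proves (2.7).

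Bound (2.8) is trivial for $t<\ln^4\lambda$. For larger $t$, let $i'$ be the largest integer with $2^{i'}\le\sqrt t/\ln\lambda$. Then $1\le i'\le i$ and $i'4^{i'}/t=O(1/\ln\lambda)$. Parts 2 and 1 of Property 5 give

$$\chi_t\ge(1-O(\eta))\,g(i')\ge(1-O(\eta))\,\frac{i'}i\,g(i).$$

Since $i'\ln2=\frac12\ln t-O(\ln\ln\lambda)$, (2.8) follows from (2.9).

Now consider the function of Theorem 1. For one copy, the upper bound is $\ln(qP_1)\le m\ln d\le(1+O(\eta))m_*\ln d$.

For $t$ copies, let $W$ be the multinomial vector of $t$ labels. Property 1 and subadditivity of the square root give $qP_t\le(\sum_w\sqrt{p_w})^{2m}$. Put

$$f(w)=\exp\Big(\sum_{k<d}|w_k-t/d|/\sqrt t\Big).$$

Hölder's inequality and Hoeffding's lemma give $\mathbb Ef(W)=O(1)$. Summing geometric series over the first $d-1$ coordinates gives $\sum_w1/f(w)=O(t^{(d-1)/2})$. By the Cauchy–Schwarz inequality,

$$\Big(\sum_w\sqrt{p_w}\Big)^2\le\mathbb Ef(W)\sum_w\frac1{f(w)}=O(t^{(d-1)/2}).$$

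Therefore

$$\ln(qP_t)\le m\Big(\frac{d-1}2\ln t+O(1)\Big)\le\Big(\frac{\ln t}{\ln\lambda}+O(\eta)\Big)\ln q.\qquad∎$$

**Remark 2.** For fixed $d$ and $\varepsilon$, the best decoding probability is

$$P_1=\frac1q\exp\Big(\Big(\frac{2\ln d}{d-1}+o(1)\Big)\frac{\ln q}{\ln\ln q}\Big).$$

The coefficient decreases with $d$: it is about $1.39$ for qubits, $1.10$ for qutrits and $0.92$ for ququarts. With $(\ln q)^\gamma$ intercepted copies, $0<\gamma<1$, the optimum is $q^{-1+\gamma+o(1)}$ in every fixed dimension.

## 3. Conclusion

We have determined, to leading order, the minimal length and the minimal decoding probability of multiqudit quantum hashing. A single polynomial-time construction attains both, for every modulus $q$. The advantage of higher dimension observed in [5] thus takes a precise form. At a fixed collision probability, the number of carriers scales as $1/(d-1)$, and the information revealed by one hash scales as $\ln d/(d-1)$.

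The results are asymptotic and do not improve the parameters found by search for $q=256$. The lower bounds concern the equal-amplitude states (2.1). They do not apply to entangled hashes or to weak coherent-state fingerprints [19]. Theorem 1 is uniform in $d$, while Theorem 2 is proved for fixed $d$; the optimal decoding probability for growing dimension remains open.
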